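# Arrhenius and Eyring–Kramers laws for the Witten Laplacian on stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig proved a spectral gap theorem for the Witten Laplacian on even-dimensional conformally conic manifolds. We determine the asymptotics of every eigenvalue below the gap, on stratified spaces of any dimension and depth. For every continuous function, the exponential rates of the eigenvalues are the bar lengths of persistent $L^2$-cohomology. On closed manifolds this proves the Main Conjecture of Le Peutrec, Nier and Viterbo. For a class of Morse functions containing Ludwig's, we prove the gap theorem together with the law $\lambda\sim A\,t^{\kappa}e^{-2t\ell}$, with no genericity assumption.

## 1. Introduction

### 1.1 Known results

Ludwig [L1] considers an admissible Morse function on a compact conformally conic manifold of even dimension. She proves that for large $t$ the Witten Laplacian has no spectrum in an interval $(C_1e^{-C_2t},C_3t)$. The eigenvalues below this gap are counted by the intersection cohomology of the local Morse data.

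Later work treats deeper singularities, for functions with special normal forms:

- Ludwig [L2] treats radial Morse functions on Witt spaces.
- Álvarez López, Calaza and Franco [AC, ACF] prove Morse inequalities for the minimal and maximal ideal boundary conditions. Their local model is $\frac12(\rho_+^2-\rho_-^2)$.
- Jayasinghe, Quan and Yu [J, JQY] construct instanton complexes, most generally for all mezzoperversities and "flat" stratified Morse–Bott functions.

These results count the small eigenvalues. To my knowledge, none determines their size.

More is known on closed manifolds. Sharp (Eyring–Kramers) asymptotics are proved in [BGK, HKN, M] in degree zero, and in [LNV1] in all degrees for generic Morse functions. Le Peutrec, Nier and Viterbo [LNV2] show that the exponential rates are the bar lengths of $f$ when $f$ has finitely many critical values. They also compute prefactors in many degenerate cases. Their **Main Conjecture** [LNV2, §1.1] asserts the statement about rates for every smooth or Lipschitz $f$.

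### 1.2 The Arrhenius law for continuous functions

Let $X$ be a compact metrizable space containing a Riemannian $n$-manifold $(M,g)$ as a dense open subset, the *regular part*. Let $(\mathcal D,d)$ be an ideal boundary condition, that is, a closed extension of the compactly supported de Rham complex of $M$ to a complex in $L^2$ [BL]. Let $\mathcal A$ be the algebra of continuous functions on $X$ that are smooth on $M$ with bounded differential.

For $U\subset X$ open, let $\mathcal L(U)$ consist of the forms $\omega$ on $U\cap M$ such that $\chi\omega\in\mathcal D$ for all $\chi\in\mathcal A$ supported in $U$. Write $H^k(U)$ for its cohomology. We assume:

- **(H1)** $\mathcal A$ separates points, and $\mathcal A\mathcal D\subset\mathcal D$.
- **(H2)** Every neighbourhood $V$ of a point contains a neighbourhood $U$ such that $H^*(V)\to H^*(U)$ has finite rank.

A *chart* will mean a homeomorphism that restricts to a quasi-isometric diffeomorphism of regular parts. A *wedge space* is a compact Thom–Mather space with an adapted (iterated conic) metric on its dense top stratum, as in [AC]. Each of its points has a chart centred at the origin of $\mathbb R^n$ or of $\mathbb R^m\times C(L)$. Here $L$ is a wedge space of smaller depth, and the infinite cone $C(L)$ has the metric $dr^2+r^2g_L$.

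Wedge spaces with $d=d_{\min}$ or $d_{\max}$ satisfy (H1) and (H2), by Lemma 2.2. If all strata have even codimension, $\mathcal L$ computes middle intersection cohomology [C, CGM].

For a continuous function $f:X\to\mathbb R$, put
$$\|\omega\|_t^2=\int_M|\omega|^2e^{-2tf},\qquad X_a=\{f<a\}.$$
The *Witten Laplacian* $\Delta_t=dd_t^*+d_t^*d$ is the Laplacian of $(\mathcal D,d)$ for this norm. Multiplication by $e^{-tf}$ identifies it with the Laplacian of $e^{-tf}de^{tf}$.

For $0\le k<n$, let $\lambda_{k,1}(t)\le\lambda_{k,2}(t)\le\cdots$ be the min–max values of $\Delta_t$ on $d\mathcal D^k$. When the spectrum is discrete, the nonzero eigenvalues in degree $k$ are the $\lambda_{k,j}$ and the $\lambda_{k-1,j}$.

For $a<b$ the map $H^k(X_b)\to H^k(X_a)$ has finite rank (Lemma 2.1). These maps therefore have a *barcode* [CSGO]. It is a countable multiset of intervals such that, if $a,b$ are not endpoints, the rank is the number of bars containing $[a,b]$. There are $\dim H^k(X)$ infinite bars. Let $\ell_{k,1}\ge\ell_{k,2}\ge\cdots$ be the lengths of the finite bars, padded with zeros. They tend to $0$.

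**Theorem A.** *Assume (H1) and (H2). For every continuous $f$, all $0\le k<n$ and all $j\geq 1$,*
$$\lim_{t\to\infty}-\frac1{2t}\log\lambda_{k,j}(t)=\ell_{k,j}.$$

On a closed manifold, with $h=1/t$, this proves the Main Conjecture of [LNV2], even for continuous $f$. The theorem assumes neither a conical structure nor discrete spectrum. Since $\ell_{k,j}\to0$, it shows that for large $t$ every $\lambda_{k,j}(t)$ with $\ell_{k,j}>0$ is an eigenvalue below the essential spectrum.

Define the *local Morse groups* and the Morse numbers by
$$\mathcal M_x^k=\varinjlim_{U\ni x}H^k\big(U,\,U\cap\{f<f(x)\}\big),\qquad m_k=\sum_x\dim\mathcal M_x^k .$$
Suppose that $\mathcal M_x=0$ outside a finite set. By Theorem A and Lemma 4.1, for small $\varepsilon>0$ and large $t$ there are exactly $m_k$ eigenvalues of degree $k$ in $[0,e^{-\varepsilon t}]$. This gives an instanton complex for every stratified Morse function in the sense of [GM] on a compact complex variety of pure dimension, with any wedge metric.

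### 1.3 The gap and the Eyring–Kramers law

A *box* is a chart onto a product $J\times Y$, with the product metric on the regular part, where $J$ is a bounded open interval. We call $f$ *regular at $x$* if, in some box around $x$ and for some $c>0$,
$$f(s',z)-f(s,z)\ge c\,(s'-s)\qquad(s'\ge s).\tag{1.1}$$

A *model* is a product $\mathbf C=\prod C_i$ with a function $\varphi=\sum\varphi_i$, where:

- $C_i$ is a Euclidean space or a cone over a wedge space, of dimension $n_i$;
- $\varphi_i:C_i\to\mathbb R$ is continuous, positively homogeneous of degree $q_i\ge1$, and regular off the vertex.

The *weights of degree $k$* of the model are the numbers
$$w=\sum_i\frac{n_i/2-k_i}{q_i},\qquad 0\le k_i\le n_i,\quad \sum_i k_i=k .\tag{1.2}$$

A continuous $f$ is a *conical Morse function* if it is regular outside a finite set $S$ of *critical points*, and each $p\in S$ has a chart, centred at the origin of a model, in which $f=f(p)+\varphi$. The chart is *asymptotically isometric* if the ratio of $g$ to the model metric tends to $1$ at $p$. The $\varphi_i$ need not be radial or smooth. The local models of [AC] are special cases.

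**Theorem B.** *Let $X$ be a wedge space, let $d=d_{\min}$ or $d_{\max}$, and let $f$ be a conical Morse function. Let $q$ be the largest degree $q_i$ occurring in its models. Then the barcode is finite, and the following hold for large $t$.*

1. *For some $c>0$ independent of $t$, the operator $\Delta_t$ has exactly $m_k$ eigenvalues of degree $k$ in $[0,ct^{2/q}]$.*
2. *Of these, $\dim H^k(X)$ are zero. The others are indexed by the finite bars $I$ of degrees $k$ and $k-1$, and*
$$\lambda_I(t)\asymp t^{\kappa_I}e^{-2t|I|}.$$
*If $I=(a,b]$ has degree $l$, then $\kappa_I=2(w-w')$. Here $w$ is a weight of degree $l$ at a critical point of value $a$, and $w'$ is a weight of degree $l+1$ at a critical point of value $b$.*
3. *If the charts at the critical points are asymptotically isometric, there are constants $A_I>0$ with*
$$\lambda_I(t)=(A_I+o(1))\,t^{\kappa_I}e^{-2t|I|}.$$

Critical values and bar lengths may coincide, and no transversality is required. The numbers $\kappa_I$ and $A_I$ are computed from a finite-dimensional complex with the explicit norm (5.3). The Morse inequalities for the $m_k$ follow from (1) as usual.

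Ludwig's admissible Morse functions are Morse on $M$. Near a singular point they have the form $f(p)+rh+O(r^{1+\delta})$, with $h$ smooth on the link and $|df|$ bounded below. We understand the remainder estimate to hold with one derivative, so that the differential of the remainder is $O(r^\delta)$.

**Corollary C.** *Let $f$ be an admissible Morse function on a compact conformally conic manifold of any dimension $n$, with $d=d_{\min}$ or $d_{\max}$. Then all of Theorem B holds, with $q\le2$. For a bar of degree $k$, the exponent depends only on the types of the two critical points in (2):*

| birth | death | $\kappa_I$ |
|---|---|---|
| smooth | smooth | $1$ |
| singular | singular | $2$ |
| singular | smooth | $n/2-k+1$ |
| smooth | singular | $k+2-n/2$ |

For even $n$, the group $\mathcal M_p$ is the intersection cohomology of the local Morse data, so this contains the main theorem of [L1]. It also shows that the supremum of the admissible constants $C_2$ there is twice the length of the shortest finite bar.

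Theorem B is limited to isolated critical points and to $d_{\min},d_{\max}$. Outside that setting we prove only Theorem A.

**Sources of the method.** Formula (2.1) is due to Cheeger and Dodziuk [D], and was used for Witten Laplacians by Jammes [Ja]. The min–max description of bar lengths follows Usher and Zhang [UZ]. Studying singular values of $d$ on cut-off cohomology classes comes from [HKN, LNV1, LNV2], and the normal form of a filtered complex from Barannikov [B]. Localisation to model operators follows [HS, L1].

## 2. Preliminaries

Constants $c,C>0$ in estimates are independent of $t$. By Stone–Weierstrass and composition with smooth functions, (H1) provides cutoffs and partitions of unity in $\mathcal A$. Thus $\mathcal L$ is a complex of fine sheaves, and $H^*(U)$ is its hypercohomology.

**Lemma 2.1.** *If $U,V$ are open and $\overline U\subset V$, then $H^k(V)\to H^k(U)$ has finite rank.*

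*Proof.* This is Wilder's classical argument, by induction on $k$. The case $k<0$ is trivial. Call a compact subset of $V$ good if restriction from $V$ to some neighbourhood of it has finite rank in degree $k$. By (H2), it suffices to show that a union of two good sets $K_1,K_2$ is good.

Let $U_1,U_2$ be corresponding neighbourhoods, and choose open sets with $K_i\subset U_i'\Subset U_i$. The classes on $V$ that vanish on $U_1$ and $U_2$ have finite codimension. By Mayer–Vietoris, their restrictions to $U_1'\cup U_2'$ come from the image of $H^{k-1}(U_1\cap U_2)\to H^{k-1}(U_1'\cap U_2')$. That image is finite-dimensional by induction. ∎

In particular $H^*(X)$ is finite-dimensional, so $d$ has closed range and $\ker\Delta_t\cong H^*(X)$. For $\eta\in d\mathcal D^k$, put
$$\|\eta\|_t'=\min\{\|\omega\|_t:d\omega=\eta\}.$$
The minimiser is $d_t^*\Delta_t^{-1}\eta$, so $(\|\eta\|_t')^2=\langle\Delta_t^{-1}\eta,\eta\rangle_t$. The min–max principle gives
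$$\lambda_{k,j}(t)^{-1/2}=\sup_{\substack{V\subset d\mathcal D^k\\ \dim V=j}}\ \inf_{0\ne\eta\in V}\frac{\|\eta\|_t'}{\|\eta\|_t}.\tag{2.1}$$

**Comparison principle.** By (2.1), changing the norms by a factor at most $\Lambda$ changes each $\lambda_{k,j}$ by a factor at most $\Lambda^4$. In particular, discreteness of the spectrum is unaffected by a continuous weight or a quasi-isometric change of metric.

**Cartan's formula.** Let $d=d_{\min}$ or $d_{\max}$. Then $\mathcal L$ is invariant under charts. Let $\Phi_v:U\to V$, $0\le v\le1$, be a smooth family of dilations of cone factors, or of increasing affine maps of an interval factor. If $\xi_v$ is its generating field, then on $\mathcal L(V)$
$$\Phi_1^*-\Phi_0^*=dR+Rd,\qquad R=\int_0^1\Phi_v^*\iota_{\xi_v}\,dv .\tag{2.2}$$
Indeed, $R$ is bounded in $L^2$ on compact sets. For $d_{\max}$ the identity holds in distributions. For $d_{\min}$, cut off and approximate by smooth forms compactly supported in $M$. This class is preserved by $R$ followed by a cutoff.

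**Lemma 2.2.** *A wedge space with $d_{\min}$ or $d_{\max}$ satisfies (H1) and (H2).*

*Proof.* Radial cutoffs in charts belong to $\mathcal A$, and $\mathcal A$ preserves both domains. This gives (H1).

By [AC, Theorem 1.1], which goes back to Cheeger, both Laplacians have discrete spectrum. Hence $1=\Pi+dG+Gd$ on $\mathcal D$, with $\Pi$ and $G$ compact in $L^2$.

Let $U$ be a small ball about the origin of a chart, and let $\sigma$ be dilation by $1/2$. Take a cutoff $\chi$ supported in $U$ and equal to $1$ on $\sigma U$. Let $Z$ be the Hilbert space of closed square-integrable forms in $\mathcal L(U)$. The operator
$$N\omega=\sigma^*\big(\Pi(\chi\omega)+G(d\chi\wedge\omega)\big)=\sigma^*\big(\omega-dG(\chi\omega)\big)$$
is compact on $Z$. By (2.2), $(1-N)\omega$ is exact on $U$. So the exact forms have finite codimension in $Z$. For $V\supset\overline U$, closed forms on $V$ restrict into $Z$, which proves (H2). ∎

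## 3. Proof of Theorem A

### 3.1 Primitives that are almost local in $f$

**Lemma 3.1.** *For every $k$ and $\varepsilon>0$ there is a linear map $T:L^2\Lambda^k\to\mathcal D^{k-1}$ such that $1-dT$ has finite rank on $\ker d$, and*
$$\|T\omega\|_t+\|dT\omega\|_t\le Ce^{\varepsilon t}\|\omega\|_t\qquad(t\ge0).$$

*Proof.* First let $\overline U\subset V$. Let $Z(V)\subset L^2(V)$ be the closed subspace of closed forms belonging to $\mathcal L^k(V)$. Give $\mathcal D$ the graph norm, and consider the Hilbert space
$$\{(\omega,\alpha)\in Z(V)\oplus\mathcal D^{k-1}:d\alpha=\omega\text{ on }U\}.$$
Its projection to $Z(V)$ has range of finite codimension. To see this, apply Lemma 2.1 to an intermediate open set and cut off the primitive. The range is therefore closed, and the projection has a bounded right inverse on it. Extending by zero gives a bounded map $S_{U,V}:L^2\Lambda^k(V)\to\mathcal D^{k-1}$. It satisfies $dS_{U,V}\omega=\omega$ on $U$ for all $\omega$ in a subspace of $Z(V)$ of finite codimension.

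For $i\in\mathbb Z$ and $m=1,2,3$, put $U_i^m=\{|f-i\varepsilon|<m\varepsilon\}$. Take a partition of unity $\chi_i\in\mathcal A$ subordinate to the $U_i^1$, and let $\theta_i=\sum_{l>i}\chi_l$. Then $d\theta_i$ is supported in $U_i^1\cap U_{i+1}^1$. Define
$$\alpha_i=S_{U_i^2,U_i^3}\,\omega,\qquad \gamma_i=S_{U_i^1\cap U_{i+1}^1,\,U_i^2\cap U_{i+1}^2}(\alpha_{i+1}-\alpha_i),$$
$$T\omega=\sum_i\chi_i\alpha_i+\sum_i d\theta_i\wedge\gamma_i .$$
Forms of negative degree are zero. The sums are finite. They lie in $\mathcal D$, because $d\theta\wedge\gamma=d(\theta\gamma)-\theta\,d\gamma$. Since $\chi_i=\theta_{i-1}-\theta_i$,
$$dT\omega=\sum_i\chi_i\,d\alpha_i+\sum_i d\theta_i\wedge(\alpha_{i+1}-\alpha_i-d\gamma_i).$$

Let $\omega$ be closed. Finitely many linear conditions ensure that $d\alpha_i=\omega$ on $U_i^2$ for all $i$. Finitely many more ensure that $d\gamma_i=\alpha_{i+1}-\alpha_i$ on $U_i^1\cap U_{i+1}^1$. Under these conditions $dT\omega=\omega$.

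Finally, the $i$-th terms of $T\omega$ and $dT\omega$ are supported where $|f-i\varepsilon|<\varepsilon$. Their $L^2$ norms are controlled by that of $\omega$ on $\{|f-i\varepsilon|<4\varepsilon\}$. This proves the estimate with $5\varepsilon$, which suffices. ∎

### 3.2 Bar lengths as min–max values

Fix $k$ and put $B=d\mathcal D^k$. For $\omega\in L^2$ and $\eta\in B$, define
$$\nu(\omega)=\sup\{a:\omega=0\text{ on }X_a\},\qquad \nu'(\eta)=\sup\{\nu(\omega):d\omega=\eta\}.$$
Then $\nu'\le\nu$ on $B$, and $\|\omega\|_t\le e^{-t\nu(\omega)}\|\omega\|_0$. Both functions are invariant under nonzero scalars and satisfy $\nu(u+v)\ge\min(\nu(u),\nu(v))$.

A basis $(v_i)$ is *adapted* to $\nu$ if $\nu(\sum x_iv_i)=\min\{\nu(v_i):x_i\ne0\}$. Any two finite filtrations of a vector space have a common splitting. Hence every finite-dimensional subspace of $B$ has a basis adapted to both $\nu$ and $\nu'$. Put
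$$\beta_j=\sup_{\substack{V\subset B\\ \dim V=j}}\ \inf_{0\ne\eta\in V}\big(\nu(\eta)-\nu'(\eta)\big).$$

**Lemma 3.2.** $\beta_j=\ell_{k,j}$.

*Proof.* Let $F_a=\{\omega\in\mathcal D:\nu(\omega)\ge a\}$. Put $W_a=H^k(\mathcal D/F_a)$, $B_a=B\cap F_a$ and $B_a'=dF_a^k$.

For $a'<a$, restriction and cutoff give chain maps $\mathcal D/F_a\to\mathcal L(X_a)\to\mathcal D/F_{a'}$, whose composites are the natural maps. So if $a<b$ are not endpoints of bars, the rank of $W_b\to W_a$ is also the number of bars containing $[a,b]$. With $W_\infty=H^k(X)$, the map $d$ induces an isomorphism
$$\frac{\operatorname{im}(W_b\to W_a)}{\operatorname{im}(W_\infty\to W_a)}=\frac{d^{-1}F_b+F_a}{\ker d+F_a}\cong\frac{B_b}{B_b\cap B_a'} .$$
The last space therefore has dimension equal to the number of finite bars containing $[a,b]$.

Choose a grid $a_i=a_0+i\varepsilon$, $0\le i\le N$, that avoids all endpoints, with $a_0<\min f$ and $a_N>\max f$. Split the two filtrations simultaneously:
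$$B=\bigoplus B_{il},\qquad B'_{a_i}=\bigoplus_{i'\ge i,\ l}B_{i'l},\qquad B_{a_l}=\bigoplus_{i,\ l'\ge l}B_{il'} .$$
By inclusion–exclusion, for $l\ge i+2$ the dimension of $B_{il}$ is the number of bars born in $(a_i,a_{i+1})$ and dying in $(a_l,a_{l+1})$.

For $m\ge2$, let $N_m$ be the dimension of $\bigoplus_{l-i\ge m}B_{il}$. Nonzero elements of this sum satisfy $\nu-\nu'\ge(m-1)\varepsilon$. Nonzero elements of the complementary sum satisfy $\nu-\nu'\le m\varepsilon$. Hence:

- if $j\le N_m$, both $\beta_j$ and $\ell_{k,j}$ are at least $(m-1)\varepsilon$;
- if $j>N_m$, both are at most $m\varepsilon$.

Taking the least $m\ge2$ with $j>N_m$ gives $|\beta_j-\ell_{k,j}|\le2\varepsilon$. ∎

### 3.3 The two bounds

Let $W\subset L^2$ be finite-dimensional, and let $x$ be a linear functional on $W$ that vanishes whenever $\nu>a$. Then $x$ factors through restriction to $X_{a+\varepsilon}$. Consequently
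$$|x(w)|\le C\|w\|_{L^2(X_{a+\varepsilon})}\le Ce^{t(a+\varepsilon)}\|w\|_t .\tag{3.1}$$

**Upper bound for $\lambda_{k,j}$.** Choose $V\subset B$ of dimension $j$ on which $\nu-\nu'\ge\beta_j-\varepsilon$. Take a basis $(\eta_i)$ of $V$ adapted to $\nu'$, with coordinates $x_i$. By Lemma 3.1, the subspace $W=(1-dT)(d^{-1}V)$ of $d^{-1}V$ is finite-dimensional. The functional $x_i\circ d$ on $W$ vanishes whenever $\nu>\nu'(\eta_i)$.

Let $\eta\in V$ and let $\omega$ be any primitive of $\eta$. Applying (3.1) to $w=\omega-dT\omega$ gives
$$|x_i(\eta)|\le Ce^{t(\nu'(\eta_i)+2\varepsilon)}\|\omega\|_t .$$
Therefore
$$\|\eta\|_t\le C\sum_i|x_i(\eta)|\,e^{-t\nu(\eta_i)}\le Ce^{-t(\beta_j-3\varepsilon)}\|\eta\|_t' .$$
By (2.1), $\lambda_{k,j}\le Ce^{-2t(\beta_j-3\varepsilon)}$.

**Lower bound for $\lambda_{k,j}$.** Now use $T$ in degree $k+1$. The space $V=(1-dT)B\subset B$ is finite-dimensional. Choose a basis $(\eta_i)$ of $V$ adapted to both $\nu$ and $\nu'$.

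Call $i$ *long* if $\nu(\eta_i)-\nu'(\eta_i)>\beta_j$. There are at most $j-1$ long indices, since the span of $j$ long vectors would contradict the definition of $\beta_j$. Fix primitives $\omega_i$ of $\eta_i$ with $\nu(\omega_i)\ge\nu'(\eta_i)-\varepsilon$.

For $\eta\in B$, write $\eta-dT\eta=\sum x_i\eta_i$. By (3.1) and Lemma 3.1,
$$|x_i|\le Ce^{t(\nu(\eta_i)+2\varepsilon)}\|\eta\|_t .$$
The long coordinates vanish on a subspace of $B$ of codimension at most $j-1$. On that subspace the primitive $T\eta+\sum x_i\omega_i$ of $\eta$ has norm at most $Ce^{t(\beta_j+3\varepsilon)}\|\eta\|_t$. By (2.1), $\lambda_{k,j}\ge ce^{-2t(\beta_j+3\varepsilon)}$.

Since $\varepsilon$ is arbitrary, Theorem A follows from Lemma 3.2. ∎

## 4. Local theory

### 4.1 Counting endpoints

**Lemma 4.1.** *Assume (H1) and (H2), and suppose $\mathcal M_x=0$ outside a finite set $S$. Then every $H^*(X_a)$ is finite-dimensional. The barcode consists of finitely many intervals $(a,b]$ with $a\in f(S)$ and $b\in f(S)\cup\{\infty\}$. Moreover, $m_k$ is the number of bars of degree $k$ plus the number of finite bars of degree $k-1$.*

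*Proof.* The restriction of $R\Gamma_{\{f\ge s\}}\mathcal L$ to the compact set $\{f\le s\}$ has stalk cohomology $\mathcal M_x$ where $f(x)=s$, and zero elsewhere. Its cohomology sheaves thus have finite support, so
$$\varinjlim_{s'\downarrow s}H^k(X_{s'},X_s)=\bigoplus_{f(p)=s}\mathcal M_p^k .\tag{4.1}$$
The left side is the cohomology of $(R\Gamma_{[s,\infty)}\mathcal F)_s$, where $\mathcal F=Rf_*\mathcal L$.

We use the deformation lemma [KS, Proposition 2.7.2] on $\mathbb R$. It states that if these stalks vanish for all $s\in(c,c')$, then restriction from $(-\infty,c')$ to $(-\infty,s)$ is bijective on the cohomology of $\mathcal F$ for those $s$.

Hence $H^*(X_s)$ is constant on each interval $(c,c']$ between consecutive elements of $f(S)\cup\{\pm\infty\}$. It is finite-dimensional by Lemma 2.1. By the long exact sequence of the pair, the dimension of (4.1) is the number of bars of degree $k$ born at $s$ plus the number of degree $k-1$ dying at $s$. ∎

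### 4.2 Regular points

From now on $d=d_{\min}$ or $d_{\max}$, on a wedge space or a model. Put $E_t(\omega)=\|d\omega\|_t^2+\|d_t^*\omega\|_t^2$. For cutoffs with $\sum\chi_i^2=1$, the Leibniz rule gives the IMS formula
$$\sum_iE_t(\chi_i\omega)=E_t(\omega)+\sum_i\big\||d\chi_i|\,\omega\big\|_t^2 .\tag{4.2}$$
No derivative of $f$ enters it.

**Lemma 4.2.** *At a regular point, $\mathcal M_x=0$. If $Z$ is a compact set of regular points, then $E_t(\omega)\ge ct^2\|\omega\|_t^2$ for large $t$ and all $\omega$ in the form domain that are supported in $Z$.*

*Proof.* Let $x=(0,z_0)$ in a box satisfying (1.1). There are arbitrarily small neighbourhoods $U=(-\rho,\rho)\times Y'$ in which $f<f(x)$ for $s<-\rho/2$. The maps
$$s\mapsto-\rho+v(s+\rho),\qquad \tfrac14\le v\le1,$$
preserve both $U$ and $U^-=U\cap\{f<f(x)\}$. For $v=1/4$ the image of $U$ lies in $U^-$. By (2.2), $H^*(U)\to H^*(U^-)$ is bijective, so $\mathcal M_x=0$.

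Now let $\omega$ be supported in a fixed compact subset of the box. Extend it by zero and put
$$(R\omega)(s)=\int_0^\infty(\iota_{\partial_s}\omega)(s-v)\,dv .$$
Then $dR+Rd=1$, as in (2.2). By (1.1) and Minkowski's inequality, the weighted norm of $R$ on the box is at most $C\int_0^\infty e^{-ctv}dv\le C'/t$. With a cutoff $\theta$ equal to $1$ near the compact set,
$$\|\omega\|_t^2=\langle\theta R\omega,d_t^*\omega\rangle_t+\langle Rd\omega,\omega\rangle_t\le \frac Ct\,\|\omega\|_tE_t(\omega)^{1/2}.$$
This is the estimate in one box. For general $Z$, use a finite cover and (4.2), whose error term is $O(\|\omega\|_t^2)$. ∎

### 4.3 The models

On a model we use the weight $e^{-2t\varphi}$. The domain of $d$ consists of those $\omega\in\mathcal L(\mathbf C)$ for which $\omega$ and $d\omega$ have finite weighted norm. Radial cutoffs show that the elements with compact support in $\mathbf C$ form a core.

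The minimal (maximal) complex of a product is the Hilbert tensor product of the minimal (maximal) complexes of the factors. Its Laplacian is the sum of their Laplacians [BL; see also AC]. The same holds with our weights, since they are bounded above and below on compact sets.

Let $\sigma_t$ dilate the factor $C_i$ by $t^{1/q_i}$, so that $\varphi\circ\sigma_t=t\varphi$.

**Lemma 4.3.** *The model Laplacian has spectrum in $\{0\}\cup[ct^{2/q},\infty)$ for $t\ge1$. At $t=1$ its kernel has a finite orthonormal basis $\Psi$ consisting of forms of pure multidegree $(k_i)$. If $w(\psi)$ is the corresponding weight (1.2), the forms*
$$\psi_t=t^{w(\psi)}\sigma_t^*\psi\qquad(\psi\in\Psi)$$
*are an orthonormal basis of the kernel at $t$. For every neighbourhood $O=\{\max r_i<\rho\}$ of the origin there is $\gamma>0$ with*
$$\|1_{\mathbf C\setminus O}\,\psi_t\|_t\le Ce^{-\gamma t}.\tag{4.3}$$

*Proof.* By the product formula it suffices to treat one factor, homogeneous of degree $q$. In each form degree, $t^w\sigma_t^*$ is unitary and conjugates $t^{2/q}\Delta_1$ to $\Delta_t$.

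Apply Lemma 4.2 to $\{1/2\le r\le2\}$ with $t=\rho^q$, and rescale. For large $\rho$, this gives $E_1(\omega)\ge c\rho^{2q-2}\|\omega\|_1^2$ on forms supported in $\{\rho/2\le r\le2\rho\}$. A dyadic partition of unity has error $O(r^{-2})$ in (4.2). Hence, for some $R_0\geq1$ and every $\omega$ in the form domain,
$$c\|r^{q-1}\omega\|_1^2\le E_1(\omega)+C\|1_{\{r\le R_0\}}\omega\|_1^2 .\tag{4.4}$$

Restriction from the form domain to $L^2(\{r\le R_0\})$ is compact. Indeed, a bounded part of the cone embeds isometrically in a compact wedge space, namely a suspension. That space has discrete spectrum for every continuous weight. Since $q\ge1$, (4.4) now excludes a weakly null sequence of unit vectors with $E_1\to0$. So $0$ is not in the essential spectrum, which gives the gap and the finiteness of $\Psi$.

Let $\psi$ be harmonic and $u=\gamma_0\min(r^q,N)$. Then
$$E_1(e^u\psi)=\big\||du|\,e^u\psi\big\|_1^2\le\gamma_0^2q^2\|r^{q-1}e^u\psi\|_1^2 .$$
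For small $\gamma_0$, (4.4) bounds $\|e^u\psi\|_1$ uniformly in $N$. Thus $\|e^{\gamma_0r^q}\psi\|_1<\infty$, and rescaling gives (4.3). ∎

The next lemma defines the periods from which the constants $A_I$ are built.

**Lemma 4.4.** *Let $O$ and $\gamma$ satisfy (4.3), and put $\varepsilon=\gamma/10$. Let $u\in\mathcal L(\mathbf C)$ have compact support, with $u=0$ on $\{\varphi<-\varepsilon\}$ and $du=0$ on $O$. Then the limit*
$$\tau_\psi(u)=\lim_{t\to\infty}\langle\sigma_{1/t}^*u,\psi\rangle_1$$
*exists, and*
$$\langle u,\psi_t\rangle_t=t^{-w(\psi)}\tau_\psi(u)+O(e^{-\gamma t/2}).$$

*Proof.* Write $w=w(\psi)$. Different multidegrees are orthogonal, so a change of variables gives
$$J(t):=\langle\sigma_{1/t}^*u,\psi\rangle_1=t^w\langle u,\psi_t\rangle_t .$$
For $1\le v\le2$, formula (2.2) gives $\sigma_{1/v}^*u-u=dR_vu+R_vdu$. The first term is orthogonal to $\psi_t$. The second is uniformly bounded in unweighted $L^2$, and vanishes on $O$ and on $\{\varphi<-2\varepsilon\}$. By (4.3),
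$$|J(vt)-J(t)|=t^w|\langle R_vdu,\psi_t\rangle_t|\le Ct^we^{-(\gamma-2\varepsilon)t}.$$
Summing over dyadic intervals proves both claims. ∎

## 5. Proof of Theorem B

By Lemmas 4.2 and 4.1, the barcode is finite. In Steps 1–4 we assume that $g$ equals the model metric near each critical point. Step 5 removes this assumption.

### Step 1. The gap

Choose $\delta>0$ so that distinct critical values differ by at least $4\delta$. Take cutoffs with $\chi_0^2+\sum_{p\in S}\chi_p^2=1$. We require that the $\chi_p$ have disjoint supports, on which the metric is the model metric and $|f-f(p)|<\delta$. We also require $\chi_p=1$ on a neighbourhood $O_p$ as in Lemma 4.3. Fix $0<\gamma\le\delta$ such that (4.3) holds for every $O_p$, and put $\varepsilon=\gamma/10$.

Let $\Psi$ now be the disjoint union of the bases of all the models, and let $\Psi^k$ be its part of degree $k$. For $\psi$ belonging to $p$, put
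$$c(\psi)=f(p),\qquad\phi_\psi=e^{tf(p)}\chi_p\psi_t .$$

If $\omega$ is orthogonal to every $\phi_\psi$, then each $\chi_p\omega$ is orthogonal to the model kernel. By (4.2) and Lemmas 4.2 and 4.3, $E_t(\omega)\ge ct^{2/q}\|\omega\|_t^2$ for large $t$.

On the other hand, by (4.3) the $\phi_\psi$ are orthonormal up to $O(e^{-2\gamma t})$, and $E_t(\phi_\psi)=O(e^{-2\gamma t})$. By min–max, exactly $|\Psi^k|$ eigenvalues of degree $k$ are $O(e^{-2\gamma t})$, and all others are at least $ct^{2/q}$.

Theorem A and Lemma 4.1 also count the exponentially small eigenvalues, including the zero ones. Comparing the counts gives
$$|\Psi^k|=m_k .\tag{5.1}$$
This proves (1).

Let $P_t$ be the spectral projection onto the small eigenvalues, and let $\mathcal S_t$ be its range. Then $P_t$ is a chain map, and $\|\phi_\psi-P_t\phi_\psi\|_t=O(e^{-\gamma t})$. So the $P_t\phi_\psi$ form a basis of $\mathcal S_t$ that is orthonormal up to $O(e^{-\gamma t})$.

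### Step 2. A finite complex independent of $t$

Choose an interval decomposition of the system $H^*(X_s)$. For each bar $I=(a,b]$ it provides a class $\xi_I\in H^*(X_b)$ that vanishes on $X_a$, where $X_\infty=X$. For each $s$, the restrictions of the $\xi_I$ with $s\in I$ form a basis of $H^*(X_s)$.

Represent $\xi_I$ by a closed form. It is exact on $X_a$, so after subtracting the differential of a cut-off primitive it vanishes on $X_{a-\varepsilon}$. If $b<\infty$, multiply it by a cutoff supported in $X_b$ and equal to $1$ on $X_{b-\varepsilon}$. We obtain $\omega_I\in\mathcal D$ with
$$\omega_I=0\text{ on }X_{a-\varepsilon},\qquad d\omega_I=0\ \text{ and }\ [\omega_I]=\xi_I\text{ on }X_{b-\varepsilon}.$$

Let $K$ be the complex with a basis element $\omega_I$ of *level* $a$ for each bar, and a basis element $d\omega_I$ of level $b$ for each finite bar. It has an evident chain map to $\mathcal D$, and $\dim K^k=m_k$. Let $K_c$ be the span of the basis elements of level $c$.

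**Claim.** *Let $v\in K_c^k$. Suppose there are $\alpha_t\in\mathcal D^{k-1}$ with $d\alpha_t\to v$ in $L^2(X_{c+\varepsilon})$ and $\alpha_t\to0$ in $L^2(X_{c-2\varepsilon})$. Then $v=0$ in $K$.*

Each $\mathcal L(X_s)$ is a Fréchet complex, with seminorms $\|\chi\omega\|_0+\|d(\chi\omega)\|_0$. Its cohomology is finite-dimensional. Hence the exact forms are a closed subspace, and $d$ is open onto its image.

Write $v=\omega+d\omega'$. Here $\omega=\sum x_I\omega_I$ runs over the bars born at $c$, and $\omega'=\sum y_J\omega_J$ runs over the bars dying at $c$. On $X_{c+\varepsilon}$, the form $\omega=\lim d(\alpha_t-\omega')$ is exact. So all $x_I$ vanish.

Now $d(\omega'-\alpha_t)\to0$ on $X_{c+\varepsilon}$. By openness, there are closed forms $z_t$ on $X_{c+\varepsilon}$ with $\omega'-\alpha_t-z_t\to0$. On $X_{c-2\varepsilon}$ this gives $z_t\to\omega'$. Hence $\sum y_J\xi_J$ lies in the image of $H^{k-1}(X_{c+\varepsilon})\to H^{k-1}(X_{c-2\varepsilon})$. That image is spanned by the classes of bars that survive past $c$. So all $y_J$ vanish, which proves the claim.

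### Step 3. The norm induced by $P_t$

For $v\in K_c$ we have
$$\|v\|_t=O(e^{-t(c-\varepsilon)}),\qquad\|dv\|_t=O(e^{-t(c+3\delta)}).$$
We compute $\langle v,\phi_\psi\rangle_t$ in three cases.

- If $c(\psi)<c$, it is zero, because the supports are disjoint.
- If $c(\psi)>c$, it is $O(e^{-t(c+3\delta)})$, because $f>c+3\delta$ on the support of $\phi_\psi$.
- If $c(\psi)=c$, Lemma 4.4 applies to $\chi_pv$. Writing $\tau_\psi(v)$ for $\tau_\psi(\chi_pv)$, the pairing equals $e^{-tc}\big(t^{-w(\psi)}\tau_\psi(v)+O(e^{-\gamma t/2})\big)$.

Replacing $\phi_\psi$ by $P_t\phi_\psi$ changes the pairing by $O(e^{-\gamma t}\|v\|_t)$. Put $\rho_\psi(t)=t^{-w(\psi)}e^{-tc(\psi)}$. Expanding in the almost orthonormal basis gives
$$P_tv=\sum_{c(\psi)=c}\rho_\psi(t)\,\tau_\psi(v)\,P_t\phi_\psi+O(e^{-t(c+\gamma/2)}).\tag{5.2}$$

Suppose that $\tau_\psi(v)=0$ for all $\psi$ of level $c$. Put $G_t=d_t^*\Delta_t^{-1}(1-P_t)$, which has norm at most $1$ for large $t$, and let $\alpha_t=G_tv$. Then
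$$\|\alpha_t\|_t=O(e^{-t(c-\varepsilon)}),\qquad \|v-d\alpha_t\|_t=\|P_tv+G_tdv\|_t=O(e^{-t(c+\gamma/2)}).$$
Since $\|\cdot\|_{L^2(X_s)}\le e^{ts}\|\cdot\|_t$, the claim of Step 2 applies and gives $v=0$.

Extend $\tau_\psi$ by zero to the levels other than $c(\psi)$. We have shown that $(\tau_\psi):K^k\to\mathbb R^{\Psi^k}$ is injective. By (5.1) it is bijective. Therefore
$$|v|_t^2=\sum_{\psi\in\Psi}t^{-2w(\psi)}e^{-2tc(\psi)}\,\tau_\psi(v)^2\tag{5.3}$$
defines a Euclidean norm on $K$. The error in (5.2) is $O(e^{-\gamma t/4})|v|_t$, uniformly on the finite-dimensional space $K_c$. Summing over the levels gives
$$\|P_tv\|_t=\big(1+O(e^{-\gamma t/4})\big)\,|v|_t\qquad(v\in K).$$

So $P_t:K\to\mathcal S_t$ is an isomorphism of complexes. Up to factors $1+O(e^{-\gamma t/4})$, the small $\lambda_{k,j}$ are the squares of the nonzero singular values of $d:K^k\to K^{k+1}$ for the norm (5.3).

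### Step 4. Linear algebra

Fix $k$. Let $(v_\psi)$ be the bases of $K^k$ and $K^{k+1}$ dual to $(\tau_\psi)$. They are orthogonal, with $|v_\psi|_t=\rho_\psi(t)$. Order them so that $\rho_\psi(t)$ is nonincreasing along each basis for large $t$.

We apply Gaussian elimination, replacing each basis vector by a nonzero multiple of itself plus a combination of later ones. Such changes, independent of $t$, bring $d$ to a partial permutation matrix. After normalisation by the $\rho_\psi$, these changes of basis and their inverses are bounded uniformly in $t$. The nonzero singular values are therefore comparable to the ratios $\rho_{\psi'}/\rho_\psi$ over the matched pairs $(\psi,\psi')$.

The changes preserve the filtration by level. So the rank of $d:K^k_{\ge a}\to K^{k+1}/K^{k+1}_{>b}$ is the number of matched pairs with $c(\psi)\ge a$ and $c(\psi')\le b$. In the original basis, this rank is the number of bars of degree $k$ contained in $[a,b]$. Hence the intervals $(c(\psi),c(\psi')]$ are exactly the finite bars $I$ of degree $k$. Since
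$$(\rho_{\psi'}/\rho_\psi)^2=t^{2(w(\psi)-w(\psi'))}e^{-2t|I|},$$
this proves (2).

Let $s_1\ge s_2\ge\cdots$ be the nonzero singular values. Then $s_1\cdots s_j=\|\Lambda^jd\|$. In the orthonormal bases $v_\psi/\rho_\psi$, each entry of $\Lambda^jd$ is a constant times a single function $t^\alpha e^{-\beta t}$. After division by the dominant such function that occurs, the matrix converges to a nonzero limit. Thus $s_1\cdots s_j$ is asymptotic to a positive constant times that function. Taking successive quotients proves (3).

### Step 5. General metrics

Use a cutoff to interpolate between $g$ and the model metrics. This gives a quasi-isometric metric $\tilde g$ that equals the model metric near $S$. The complex $\mathcal D$, the barcode and the groups $\mathcal M_x$ are unchanged. The two weighted norms are equivalent uniformly in $t$. So the comparison principle transfers (1) and (2) from $\tilde g$ to $g$.

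If the charts are asymptotically isometric, the equivalence constant can be made arbitrarily close to $1$ by shrinking the cutoff. The constants $A_I$ do not depend on this cutoff. Indeed, for any two choices of $\tilde g$, Steps 1–4 can be run with the same $\chi_p$, $\gamma$ and $K$, and they give the same norm (5.3). The comparison principle now proves (3) for $g$. ∎

## 6. Admissible Morse functions

It remains to remove Ludwig's remainder term by a change of chart. We do this along strata of any dimension and depth.

**Proposition 6.1.** *Let $L$ be a wedge space, and let $h\in\mathcal A(L)$ be such that $\varphi=rh$ is regular off the vertex. Near the origin of $\mathbb R^m\times C(L)$, let*
$$f=f(0)+Q(y)+rh+u ,$$
*where $Q$ is a nondegenerate quadratic form on $\mathbb R^m$. Assume that $u$ is continuous, smooth on the regular part and zero on $\{r=0\}$, and that $|du|\to0$ at the origin. Then there is a chart $\Phi$ centred at the origin with $f=f(0)+(Q+\varphi)\circ\Phi$. If $L$ is a closed manifold, $\Phi$ can be taken asymptotically isometric.*

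*Proof.* Integration along rays gives $u/r\to0$ at the origin. After a cutoff, we may assume that $|u|/r+|du|$ is everywhere as small as we wish.

Cover $\{1\le r\le2\}\subset C(L)$ by finitely many boxes contained in $\{1/2<r<4\}$, in which $\partial_s\varphi\ge c$. Their dilates by all powers of $2$ are boxes with the same constants, and they cover the punctured cone. Take a subordinate partition of unity with $|d\chi_\alpha|\le C/r$. Split the boxes into finitely many families, each consisting of pairwise disjoint boxes.

Let $u_i=\sum\chi_\alpha u$, summed over the $i$-th family, for $1\le i\le N$. Put $F_i=\varphi+u_1+\dots+u_i$. By the smallness of $u$, every $F_i$ satisfies (1.1) with constant $c/2$ in every box.

In a box of the $i$-th family, define $\Phi_i(y,s,z)=(y,s',z)$ by
$$F_{i-1}(y,s',z)=F_i(y,s,z).$$
The two functions are strictly increasing in $s$ and agree off the support of $\chi_\alpha$. So this defines a homeomorphism, which extends by the identity outside these boxes. It satisfies $|s'-s|\le C|u|$. On the regular part,
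$$\partial_sF_{i-1}(s')\,ds'=\partial_sF_i(s)\,ds+d_{y,z}F_i(s)-d_{y,z}F_{i-1}(s').$$
Thus $\Phi_i$ has bounded differential, and by symmetry so does its inverse. The composition $\Phi=\Phi_1\circ\dots\circ\Phi_N$ preserves $y$ and satisfies $\varphi\circ\Phi=\varphi+u$.

If $L$ is a closed manifold, use relatively compact smooth boxes. After rescaling, the metric and $d\varphi$ are uniformly continuous in these boxes. At the origin we have $s'-s=o(r)$ and $du_i=o(1)$. The last display then gives $ds'-ds=o(1)$, so $\Phi$ is asymptotically isometric. ∎

*Proof of Corollary C.* With the normalisation of the radial variable in [L1, §2], a conformally conic metric equals $(1+o(1))(dr^2+r^2g_L)$ at each singular point. The lower bound on $|df|$ implies $h^2+|dh|^2>0$. So $rh$ is regular off the vertex, and Proposition 6.1 applies with $m=0$.

At a smooth critical point, use a Morse chart that is an isometry at the centre and in which $f-f(p)$ is half the Hessian form. All other points are regular.

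Twice the weight of degree $k$ is $n/2-k$ at a smooth critical point and $n-2k$ at a singular point. The table follows from Theorem B(2). ∎

**An explicit constant.** Suppose that $I=(a,b]$ has degree $k$, and that $K_a^k$ and $K_b^{k+1}$ are one-dimensional, with corresponding model forms $\psi$ and $\psi'$. This block of $d$ then splits off orthogonally, and (5.3) gives
$$A_I=\tau_{\psi'}(d\omega_I)^2\big/\tau_\psi(\omega_I)^2 .$$

For example, in Corollary C let a bar of degree $0$ be born at a singular point $p$ with connected link and $h>0$. Let it die at a smooth saddle $p'$ whose negative Hessian eigenvalue is $-\mu$. Assume that each of these is the only critical point on its level.

We may take $\omega_I$ equal to $1$ near $p$, with a jump of $1$ across the saddle. The squared periods are then the squared model norms of the harmonic forms $1$ and $\sqrt{\mu/\pi}\,e^{-\mu x_1^2}dx_1$, where $x_1$ is the unstable coordinate. Evaluating the two integrals gives
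$$\lambda_I(t)\sim\frac{2^n\pi^{n/2-1}\mu}{(n-1)!\,|\det\operatorname{Hess}f(p')|^{1/2}\int_Lh^{-n}}\;t^{n/2+1}\,e^{-2t(f(p')-f(p))}.$$
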